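# Networks Become Navigable as Nodes Route and Forget

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a network that is shaped only by the searches it carries. Each node keeps one long-range link. When it forwards a message, it forgets this link with a small probability and links instead to the area of the message's target. This is a blurred form of the destination sampling process of Sandberg and Clarke. Links determine routes and routes determine links, so the links are mutually dependent, which is the known obstacle to analyzing such processes.

We prove that, in every $n$-node graph of bounded doubling dimension and from every initial state, with high probability greedy routing serves every sequence of $m$ searches in $O(m\log^2 n+n\log n)$ steps. This holds even if an adversary who watches the network chooses the searches. It follows that the stationary routing time is $O(\log^2 n)$ for every demand. If only slow searches cause rewiring, then only $O(n/\log n)$ searches are ever slow, and under a demand of full support the network freezes in a state where every pair is routed in $O(\log^2 n)$ steps. For destination sampling without blur, we obtain these results with $O(\log^3 n)$ steps per search, provided that routing ignores links that fail to reduce the distance by a fixed fraction.

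**Keywords:** Small world phenomenon, dynamical process, greedy routing, destination sampling, doubling dimension, amortized analysis.

## 1 Introduction

In Kleinberg's model of the small world phenomenon [9], each node of a lattice receives one random long-range link, and a message always moves to the contact closest to its target. If a link of length $d$ in the $k$-dimensional lattice has probability proportional to $1/d^k$, this *greedy routing* takes $O(\log^2 n)$ expected steps. For every other exponent it takes polynomially many. Graphs of bounded ball growth [6] and of bounded doubling dimension [19] can also be made *navigable*, that is, given a polylogarithmic routing time. Each of these constructions uses a link distribution tailored to the underlying geography. Distributions of this kind have been observed in social networks [11], although nobody designed them.

### 1.1 Navigability as a by-product of routing

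Kleinberg [10, Problem 7] asked which processes or selective pressures make networks searchable. Chaintreau, Fraigniaud and Lebhar [3] gave a rigorous answer for lattices. In their move-and-forget process (M&F), the head of each link performs a random walk, and a link of age $a$ is forgotten with probability about $1/a$. At the stationary regime, greedy routing covers distance $d$ in $O(\log^{2+\eta}d)$ expected steps.

M&F can be analyzed because its links ignore one another and ignore the traffic. The price is that the harmonic law has to be supplied through the forgetting function. One would like the pressure to come from the searches themselves, and to work whatever the geography and the demand. We prove that this is possible.

### 1.2 Rewiring processes

Two search-driven processes were proposed before M&F. In that of Clauset and Moore [4], a source that finds its search too long gives up, and links to the node it has reached. The evidence for its navigability is experimental.

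In *destination sampling*, due to Sandberg and Clarke [17], every node of a greedy route redirects its link to the target with probability $p$. They conjectured that the stationary routing time is $O(\log^2 n)$. They proved such a bound for a substitute model in which the links are independent [15, 17], and asked on which graphs the process works. Mogren et al. [12] simulated it with uneven populations and uneven demands. They expressed the belief that it succeeds wherever a navigable augmentation exists.

The difficulty, stressed in [3, 15, 17], is feedback. The messages seen by a node depend on the other links, and these depend on the past links of that node. A priori, messages could tend to avoid precisely the nodes whose links would help them.

### 1.3 Sketch of the network evolution process

Our process, *route-and-forget* (R&F), is destination sampling with an imperfect memory. Messages are routed greedily. With probability $p$, a node $x$ that has forwarded a message to $t$ replaces its long-range contact by a node near $t$, up to an error proportional to the distance from $x$ to $t$. In a lattice, for example, the new contact can be uniform in the ball of radius $d(x,t)/10$ around $t$.

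A node stores nothing but its current contact. No distribution of link lengths is built into the rule. The probability $p$ only has to be small enough, and order $1/\log n$ suffices.

### 1.4 Our results

Consider an $n$-node graph of bounded doubling dimension, arbitrary initial links, and $p=c/\log n$ for a small constant $c$.

1. **Every sequence of searches is served quickly.** With high probability, for all $m$ and all sequences of $m$ searches simultaneously, greedy routing takes $O(m\log^2 n+n\log n)$ steps in total (Theorem 1).
2. **The stationary regime is navigable for every demand.** Its expected routing time is $O(\log^2 n)$, and the running average reaches this order after $O(n/\log n)$ searches (Corollary 1).
3. **Frustration makes all pairs fast.** Suppose that only searches of more than $C\log^2 n$ steps cause rewiring. With high probability, only $O(n/\log n)$ such searches ever occur. If all pairs keep being requested, the network freezes with routing time $O(\log^2 n)$ between every two nodes (Corollary 2).
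4. **The blur can be removed if routing is cautious.** For the exact rewiring rule of Sandberg and Clarke, statements 1–3 hold with $O(\log^3 n)$ steps per search, if a link is followed only when it reduces the distance by a fixed fraction (Theorem 2).

| Process | Geography | Driven by searches | Navigability |
|---|---|---|---|
| Clauset–Moore [4] | lattices | yes | simulations |
| Sandberg–Clarke [12, 17] | various | yes | simulations; proof for an independent substitute |
| M&F [3] | lattices | no | proof, $O(\log^{2+\eta}d)$ |
| R&F, greedy routing | **doubling metrics** | **yes, any sequence** | **proof, $O(\log^2 n)$** |
| Destination sampling, cautious routing | **doubling metrics** | **yes, any sequence** | **proof, $O(\log^3 n)$** |

Table 1: Network evolution processes with one long-range link per node.

The bound $O(\log^2 n)$ is that of Kleinberg's tuned distribution, which no uniform isotropic augmentation of a grid improves [5]. Our bounds remain polylogarithmic up to doubling dimension $O(\log\log n)$. Beyond this dimension, some graphs have no navigable augmentation by independent links [8]. We also show that a polylogarithmic bound for all sequences requires $p=O(\log\log n/\log n)$ (Proposition 1).

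We do not prove the Sandberg–Clarke conjecture as literally stated. Our polylogarithmic bounds need a small $p$, together with either blurred links or cautious routing. For exact links and unrestricted greedy routing, Theorem 2 shows only that routes cannot be long on average without using many long-range links.

### 1.5 Related works

Other explanations of navigability include a distributed construction for graphs of bounded growth [7], clustering in two independent spaces [16], and sequential growth, recently analyzed on the line [14]. In these models the links do not react to the traffic, and in the last two the degrees are unbounded. Avin et al. [2] design static small worlds for a known clustered demand.

We borrow several ideas. The rewiring rule is that of [17] up to the blur, and rewiring after slow searches only is inspired by [4]. Cautious routing extends Sandberg's half-greedy routing [16]. The division of a route into distance scales is Kleinberg's [9], and our maps resemble Slivkins' rings of neighbors [19]. The amortized form of the results follows Sleator and Tarjan [18].

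Our proof bounds the mass flowing into each state against a reference measure. This technique is used for stochastic local search by Achlioptas, Iliopoulos and Sinclair [1], in the line of work started by Moser and Tardos [13]. Our contribution is a weighting of routing steps for which it applies, whatever the dependencies between links.

## 2 The Route-and-Forget (R&F) Rewiring Process

### 2.1 Process description

#### 2.1.1 Geography

Let $(V,d)$ be a metric space with $n\ge2$ nodes, in which distinct nodes are at distance between $1$ and $\Delta$. Each node has fixed *local neighbors*. We assume that, for all $x\ne t$, some local neighbor of $x$ is strictly closer to $t$ than $x$ is. Every connected graph with its hop distance qualifies, with $\Delta<n$. So do Delaunay graphs of point sets, which are the setting of [12].

A node $t\neq x$ is at *scale* $i$ from $x$ if $2^i\le d(x,t)<2^{i+1}$. The scales are $0,\dots,\Lambda-1$, where
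$$\Lambda=\lfloor\log_2\Delta\rfloor+1 .$$

We write $B(v,r)$ for the closed ball of radius $r$ around $v$. The space has *doubling dimension* at most $\alpha$ if, for all $r>0$, every ball of radius $2r$ is covered by $2^\alpha$ balls of radius $r$. It has *growth* at most $\beta$ if $|B(v,2r)|\le\beta|B(v,r)|$ for all $v$ and all $r>0$.

#### 2.1.2 Routing

A *configuration* $\sigma:V\to V$ gives each node $x$ a long-range contact $\sigma(x)$, possibly $x$ itself. A *query* is a pair $(s,t)$ with $s\ne t$.

In *greedy routing*, the current node $x\ne t$ sends the message to the node closest to $t$ among its local neighbors and $\sigma(x)$. Ties are broken by a fixed order on $V$. For $0<\epsilon\le1/2$, *$\epsilon$-cautious routing* is the same, except that $\sigma(x)$ is considered only if $d(\sigma(x),t)\le(1-\epsilon)d(x,t)$.

The nodes of the route other than $t$ are its *forwarders*. The distance to $t$ decreases strictly, so the forwarders are distinct, and their number is the number of steps. A forwarder $x$ has a *hit* if $d(\sigma(x),t)\le d(x,t)/2$. Under either routing rule, the step that follows a hit at least halves the distance to $t$. Hence:

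> **(H)** For each $i$, a route has at most one hit at a forwarder at scale $i$ from $t$. It has no such forwarder if $d(s,t)<2^i$.

#### 2.1.3 Forgetting process

A *recall rule* assigns to each pair $x\ne t$ a probability distribution $R_{x,t}$ on $V$. The process starts from a fixed configuration $\sigma_0$. In round $r$, a query $(s_r,t_r)$ is routed in the current configuration. Then each forwarder $x$, independently with probability $p\in(0,1)$, replaces its contact by a node drawn from $R_{x,t_r}$. Destination sampling is the case where $R_{x,t}$ is the point mass $\delta_t$.

To compare different sequences of queries, we draw all random choices in advance and independently. These are one coin for each pair $(r,x)$, and one sample of $R_{x,t}$ for each triple $(r,x,t)$. They determine the run of the process on every sequence. We write $T$ for the total number of steps in a run.

### 2.2 Setting of the recall rule

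**Definition 1.** *A recall rule has* spread *at most $\gamma$ if:*

- **(R1)** *$R_{x,t}$ is supported in $B(t,d(x,t)/2)$, for all $x\neq t$;*
- **(R2)** *for every node $x$ and scale $i$, there is a probability distribution $\rho_{x,i}$ such that $R_{x,t}\le\gamma\rho_{x,i}$ pointwise, for all $t$ at scale $i$ from $x$.*

Condition (R1) says that the new link would have helped the message that created it. Condition (R2) says that, given the scale, the link retains boundedly much information about the target. Exact recall fails (R2) unless $\gamma$ is at least the number of nodes at each scale.

Rules of small spread come from the following partition (see Appendix A for the proof).

**Lemma 1.** *If the doubling dimension is at most $\alpha$, then every node $x$ has a* map*: a partition of $V\setminus\{x\}$ into* regions *such that each region lies at a single scale $i$ from $x$ and has diameter at most $2^{i-1}$, with at most $2^{3\alpha}$ regions per scale.*

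The next lemma, proved in Appendix B, gives two such rules.

**Lemma 2.**

1. *(Region rule.) Let the doubling dimension be at most $\alpha$, and fix any probability distribution on each region of each map. Let $R_{x,t}$ be the distribution of the region that contains $t$ on the map of $x$. This rule has spread at most $2^{3\alpha}$.*
2. *(Ball rule.) Let the growth be at most $\beta$, and let $0<b\le1/2$. Let $R_{x,t}$ be uniform on $B(t,b\,d(x,t))$. This rule has spread at most $\beta^{\lceil\log_2(5/b)\rceil}$.*

In a grid or torus of fixed dimension, the ball rule thus has constant spread for constant $b$. Its spread is polylogarithmic if $1/b$ is polylogarithmic.

### 2.3 Setting of the forgetting probability

We will take $p\le1/(16\gamma\Lambda)$. A link then survives about as many visits as there are kinds of messages for its tail to serve. Some such condition is necessary (see Appendix C for the proof).

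**Proposition 1.** *Consider the path with $n=2N+1$ nodes, any recall rule satisfying (R1), greedy or cautious routing, and any $p\in(0,1)$. There is a periodic sequence of queries on which, in every period, the expected number of steps per query is $\Omega(n^{p/6})$. The implied constant is absolute.*

## 3 Analysis of the dynamical process R&F

### 3.1 Blurred recall

**Theorem 1.** *Run R&F with greedy routing, a recall rule of spread at most $\gamma$, and $p\le1/(16\gamma\Lambda)$, from any initial configuration.*

*(a) For every $u>0$, with probability at least $1-e^{-u}$, for all $m\ge 1$ and all sequences of $m$ queries,*
$$T\le\Big(16\gamma\Lambda^2+\frac{3\ln n}{p}\Big)m+\frac{n+u}{p}.$$

*(b) Fix a sequence of queries, and let $m_i$ be the number of its queries with $d(s_r,t_r)\ge2^i$. Then*
$$\mathbb E[T]\le16\gamma\Big(\sum_{i<\Lambda}\sqrt{m_i}\Big)^2+\frac np .$$

The event in (a) covers all sequences at once. It therefore covers an adversary who sees the links, and even the future coins.

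The proof never identifies the distribution of the links. We fix a product measure $\nu$ on configurations, which plays no role in the process. We then give each run a weight that grows by a factor $e^p$ at every step and shrinks at every hit. We show first that the weighted update of one node cannot increase the mass of $\nu$ at any point, and second that the same holds for a whole route. Runs with many steps and few hits have a large weight, so they are unlikely. By (H), every run has few hits.

Let $\nu_x$ be a probability distribution on $V$. Consider a triple $(R,S,\kappa)$ made of a distribution $R$, a set $S\subseteq V$ and a number $\kappa$. We call it *admissible for $\nu_x$* if
$$R(S)=1,\qquad R\le\kappa\nu_x\ \text{ pointwise},\qquad p\kappa\le1/4 .$$
These conditions imply $\kappa\ge1$, and so $p\le1/4$. The *score* of a contact $a$ is
$$z(a)=1-4\kappa\,\mathbf 1_{\{a\in S\}} .$$

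**Lemma 3.** *For an admissible triple, let*
$$k(a,a')=e^{pz(a)}\big[(1-p)\mathbf 1_{\{a=a'\}}+pR(a')\big].$$
*Then $\sum_a\nu_x(a)k(a,a')\le\nu_x(a')$ for every $a'\in V$.*

*Proof.* Since $z\le1$, the sum is at most
$$(1-p)e^{pz(a')}\nu_x(a')+pe^pR(a').$$
If $a'\notin S$, then $R(a')=0$, and the claim follows from $(1-p)e^p\le1$. If $a'\in S$, we also use $e^p\le2$ and $R\le\kappa\nu_x$, and obtain the bound
$$\big(e^{-4p\kappa}+2p\kappa\big)\nu_x(a').$$
This is at most $\nu_x(a')$, because $e^{-4y}\le1-2y$ for $0\le y\le1/4$. ∎

An *exploration* is a deterministic procedure that inspects the contacts of distinct nodes, one after another. The contacts seen so far determine whether it stops and, if not, which node it inspects next. Greedy routing from a given source to a given target is an exploration, and the nodes it inspects are the forwarders.

**Lemma 4.** *Fix $\sigma_0$ and distributions $\nu_x$ with $\nu_x(\sigma_0(x))\ge1/2$ for all $x$. For each round $r\le m$, fix an exploration and, for each node $x$ that it may inspect, a triple $(R_{r,x},S_{r,x},\kappa_{r,x})$ admissible for $\nu_x$.*

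*Start from $\sigma_0$. In round $r$, run the exploration, and then let each inspected node $x$ redraw its contact from $R_{r,x}$, independently with probability $p$. Let $Z$ be the sum of the scores of all the contacts seen in all rounds. Then*
$$\mathbb E\big[e^{pZ}\big]\le2^n .$$

*Proof.* Consider one round. For $A\subseteq V$, let $\nu_A=\prod_{x\in A}\nu_x$. For an exploration that inspects only nodes of $A$, and for $\sigma,\tau\in V^A$, define $W(\sigma,\tau)$ as follows. It is the probability that the round turns $\sigma$ into $\tau$, multiplied by $e^{pZ(\sigma)}$, where $Z(\sigma)$ is the total score of the exploration on $\sigma$. We claim that
$$\sum_{\sigma\in V^A}\nu_A(\sigma)W(\sigma,\tau)\le\nu_A(\tau)\qquad\text{for all }\tau\in V^A. \tag{1}$$

We use induction on $|A|$. If the exploration inspects no node, then $W$ is the identity matrix and (1) holds.

Otherwise, the first inspected node $x$ does not depend on $\sigma$. Let $A'=A\setminus\{x\}$. After seeing $\sigma(x)=a$, the procedure continues as an exploration of $A'$, whose matrix we denote by $W_a$. The redrawings are independent, so
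$$W(\sigma,\tau)=k_x\big(a,\tau(x)\big)\,W_a\big(\sigma|_{A'},\tau|_{A'}\big),$$
where $k_x$ is the matrix of Lemma 3 for the triple of $x$. Sum first over $\sigma|_{A'}$ with the induction hypothesis, and then over $a$ with Lemma 3. The left side of (1) is at most
$$\sum_a\nu_x(a)\,k_x\big(a,\tau(x)\big)\;\nu_{A'}(\tau|_{A'})\le\nu_A(\tau),$$
which proves (1).

Now let $\nu=\nu_V$, seen as a row vector, and let $W_r$ be the matrix of round $r$. By (1), $\nu W_r\le\nu$ for all $r$. Moreover $\nu(\sigma_0)\ge2^{-n}$, so $\delta_{\sigma_0}\le2^n\nu$. With $\mathbf 1$ the all-ones column vector, the Markov property gives
$$\mathbb E\big[e^{pZ}\big]=\delta_{\sigma_0}W_1\cdots W_m\mathbf 1\le2^n\,\nu W_1\cdots W_m\mathbf 1\le2^n .\qquad ∎$$

The lemma uses a single property of routing: whether a node is inspected in a round does not depend on its own current contact. It may depend on all the other contacts in an arbitrary way.

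*Proof of Theorem 1.* Fix a sequence of $m\geq 1$ queries, and let $M=\sum_i\sqrt{m_i}$. Define
$$w_i=\frac12\Big(\frac{\sqrt{m_i}}M+\frac1\Lambda\Big),\qquad \nu_x=\frac12\delta_{\sigma_0(x)}+\frac12\sum_{i<\Lambda}w_i\rho_{x,i},\qquad\kappa_i=\frac{2\gamma}{w_i}.$$
The $w_i$ sum to $1$, so each $\nu_x$ is a probability distribution.

In round $r$, give each node $x$ at scale $i$ from $t_r$ the triple
$$\big(R_{x,t_r},\ B(t_r,d(x,t_r)/2),\ \kappa_i\big).$$
This triple is admissible. The first condition is (R1). By (R2), $R_{x,t_r}\le\gamma\rho_{x,i}\le\kappa_i\nu_x$. Finally, $\kappa_i\le4\gamma\Lambda$, so $p\kappa_i\le1/4$.

Each step adds $1$ to the score, and each hit at scale $i$ subtracts $4\kappa_i$. By (H), there are at most $m_i$ hits at scale $i$. Since $w_i\ge\sqrt{m_i}/(2M)$, we have $\kappa_im_i\le4\gamma M\sqrt{m_i}$. Therefore
$$Z\ge T-4\sum_i\kappa_im_i\ge T-16\gamma M^2 ,$$
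and Lemma 4 yields
$$\mathbb E\Big[e^{p(T-16\gamma M^2)}\Big]\le2^n\le e^n. \tag{2}$$
Part (b) follows from (2) by Jensen's inequality.

For part (a), note that $M^2\le\Lambda^2m$. By (2) and Markov's inequality, a fixed sequence of length $m$ violates the bound with probability at most $e^{-u}n^{-3m}$. There are at most $n^{2m}$ sequences of length $m$. The probability that some sequence violates the bound is thus at most $e^{-u}\sum_{m\ge1}n^{-m}\le e^{-u}$. ∎

### 3.2 Exact recall

We now turn to destination sampling itself. A step from $x$ is *long* if it does not go to the local neighbor that $x$ would choose without its long-range link. Let $U$ be the total number of long steps in a run.

**Theorem 2.** *Let the doubling dimension be at most $\alpha$, let $K=2^{3\alpha}\Lambda$, and let $p\le1/(8K)$. Run destination sampling from any initial configuration, with greedy or $\epsilon$-cautious routing. For every $u>0$, with probability at least $1-e^{-u}$, for all $m\ge 1$ and all sequences of $m$ queries,*
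$$T\le8K\Lambda m+\frac{4(m+U)\ln n+n+u}{p}. \tag{3}$$
*With $\epsilon$-cautious routing, we always have $U\le m(1+\epsilon^{-1}\ln\Delta)$.*

The exact position of a contact carries too much information for the previous argument. However, this position affects a route only when the link is followed. We therefore fix the routes in advance, apply Lemma 4 to blurred copies of the links, and count the possible routes.

*Proof.* A *script* is a nonempty finite sequence of queries together with one path for each query. The path goes from the source to the target, and the distance to the target decreases strictly along it. A script has definite values of $m$, $T$ and $U$. We say that it *occurs* if the run on its queries produces exactly its paths.

*A fixed script.* Choose a representative in each region of each map of Lemma 1. Each node has at most $K$ representatives.

Define a *shadow* process that starts from $\sigma_0$ and uses the same coins as the real one. In round $r$ it inspects the forwarders of the $r$-th path of the script, regardless of their contacts. If the coin of such a forwarder $x$ succeeds, its shadow contact becomes the representative of the region of $t_r$ on the map of $x$.

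We apply Lemma 4 to the shadow process. Let $\nu_x$ give mass $1/2$ to $\sigma_0(x)$ and spread mass $1/2$ uniformly over the representatives of $x$. Let $S_{r,x}$ be the region of $t_r$, let $R_{r,x}$ be the point mass at its representative, and let $\kappa_{r,x}=2K$. These triples are admissible, since $p\le1/(8K)$.

Suppose that the script occurs. Then each node is rewired in the same rounds in both processes. At all times, its real and shadow contacts are therefore equal or lie in the same region of its map. If the shadow contact of a forwarder $x$ lies in $S_{r,x}$, so does the real one. By Lemma 1, the real contact is then within $d(x,t_r)/2$ of $t_r$, and $x$ has a hit. By (H), this happens at most $\Lambda m$ times. The shadow score thus satisfies $Z\ge T-8K\Lambda m$. Lemma 4 and Markov's inequality give
$$\Pr\{\text{the script occurs}\}\le e^{\,n-p(T-8K\Lambda m)}. \tag{4}$$

*Counting scripts.* List in order the queries and the long steps of a script. Each item is a pair of nodes, marked either as a query or as a step. This list determines the script, because every other step is determined by the current node and the target. So at most $(2n^2)^q$ scripts have $m+U=q$.

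By (4), such a script that violates (3) occurs with probability at most $e^{-u}n^{-4q}$. The probability that some script violating (3) occurs is at most
$$e^{-u}\sum_{q\ge1}(2/n^2)^q\le e^{-u}.$$

*Cautious routing.* Each long step multiplies the distance to the target by at most $e^{-\epsilon}$. This distance is at most $\Delta$ initially, and at least $1$ before the last long step. A route therefore has at most $1+\epsilon^{-1}\ln\Delta$ long steps. ∎

Theorems 1 and 2 also hold with random tie-breaking. It suffices to draw an order in advance for each round and each node, and to condition on these orders.

## 4 Applications

Theorem 1(a), and Theorem 2 with cautious routing, have the same form. For every $u>0$, with probability at least $1-e^{-u}$, every sequence of queries satisfies
$$T\le\theta m+\frac{n+u}p. \tag{5}$$
The respective values of $\theta$ are
$$\theta_1=16\gamma\Lambda^2+\frac{3\ln n}p,\qquad\theta_2=8K\Lambda+\frac{4(2+\epsilon^{-1}\ln\Delta)\ln n}p ,$$
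and in both cases $p\theta\ge3\ln n$.

In a graph with its hop distance, take the largest allowed $p$, and use the region rule in the first case. Then
$$\theta_1=O\big(2^{3\alpha}\log^2n\big),\qquad\theta_2=O\big(2^{3\alpha}\epsilon^{-1}\log^3n\big).$$
In Corollaries 1 and 2, the process is either of the two, and $\theta$ is the corresponding value.

We first consider random demands (see Appendix D for the proof).

**Corollary 1.** *Let the queries be drawn independently from an arbitrary distribution $Q$.*

1. *From any initial configuration, the expected number of steps per query over the first $m$ rounds is at most $2\theta$, whenever $m\ge(n+1)/(3\ln n)$.*
2. *Under every stationary distribution of the links, a query drawn from $Q$ takes at most $\theta$ expected steps. In the setting of Theorem 1, it takes at most $16\gamma\Lambda^2$ expected steps, however small $p$ is.*
3. *If every node is a source with positive probability, then the stationary distribution is unique and the process converges to it.*

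Because (5) holds for all sequences, it also applies to the subsequence of the searches that turned out to be slow. This gives a guarantee for every pair. Call a search *slow* if it takes more than $2\theta$ steps. In the *frustrated* version of the process, the forwarders flip their coins only after a slow search.

**Corollary 2.** *In the frustrated process, let the queries be chosen in any way, possibly adaptively. With probability at least $1-e^{-u}$, there are fewer than $(n+u)/(3\ln n)$ slow searches in the entire run, and they take fewer than $2(n+u)/p$ steps in total.*

*If every pair is requested infinitely often, then almost surely the configuration is eventually constant. In the final configuration, routing takes at most $2\theta$ steps from every source to every target.*

*Proof.* Let the $r$-th slow search use the random choices of round $r$. The other searches change nothing, so the first $m$ slow searches form a run of the ordinary process. On the event (5), their total length $T$ satisfies
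$$2\theta m<T\le\theta m+(n+u)/p .$$
Thus $\theta m<(n+u)/p$. Both bounds follow, the first one because $p\theta\ge3\ln n$.

Letting $u\to\infty$, there are almost surely finitely many slow searches. After the last one the configuration is constant, and each pair is requested again without being slow. ∎

Finally, the process adapts to the locality of the demand. Suppose that the links are independent and use scale $i$ with probability $w_i$. Kleinberg's argument then bounds the total routing time by a constant times $\sum_im_i/w_i$. The minimum of this sum over all distributions $w$ is $(\sum_i\sqrt{m_i})^2$. So, by Theorem 1(b), R&F matches the best such bound chosen in hindsight, up to a constant factor and the additive term $n/p$. In particular, it attains the distance-sensitive bound of M&F on average (see Appendix E for the proof).

**Corollary 3.** *In the setting of Theorem 1, for every fixed sequence of queries and every $\eta>0$,*
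$$\mathbb E[T]\le16\gamma\Big(1+\frac1\eta\Big)\sum_r\big(1+\log_2d(s_r,t_r)\big)^{2+\eta}+\frac np .$$

All these results hold from arbitrary initial links. A peer-to-peer overlay running R&F therefore recovers from any corruption of its long-range links, at an additional cost of $O(n/p)$ steps. It can use the same $p$ whatever the demand.

Our analysis leaves two questions open. The first is whether the term $U$ can be removed from (3) in all doubling metrics, so that neither blur nor caution is needed. The second is to determine the stationary distribution of the link lengths, which our proof bypasses.

# APPENDIX

## A Proof of Lemma 1

The nodes at scale $i$ from $x$ lie in $B(x,2^{i+1})$. Applying the doubling property three times, we cover this ball by at most $2^{3\alpha}$ balls of radius $2^{i-2}$. Assign each node at scale $i$ to the first of these balls that contains it. The nonempty classes are the regions at scale $i$, and each has diameter at most $2^{i-1}$. ∎

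## B Proof of Lemma 2

Let $t$ be at scale $i$ from $x$.

For the region rule, the region of $t$ has diameter at most $2^{i-1}\le d(x,t)/2$, which gives (R1). For (R2), let $\rho_{x,i}$ be the average of the distributions of the regions at scale $i$. There are at most $2^{3\alpha}$ of them. If there is none, $\rho_{x,i}$ is arbitrary.

For the ball rule, (R1) holds because $b\le1/2$. Let $D=B(x,3\cdot2^i)$. The support of $R_{x,t}$ lies in $D$, and $D\subseteq B(t,5\cdot2^i)$. With $\gamma=\beta^{\lceil\log_2(5/b)\rceil}$, the growth bound gives
$$|D|\le\gamma\,|B(t,b2^i)|\le\gamma\,|B(t,b\,d(x,t))| .$$
So (R2) holds with $\rho_{x,i}$ uniform on $D$. ∎

## C Proof of Proposition 1

Let the nodes be $-N,\dots,N$. Set
$$h=\lfloor\tfrac12\log_4N\rfloor,\qquad \ell=\lfloor\tfrac12e^{ph/2}\rfloor .$$
Then $e^{ph/2}=\Omega(n^{p/6})$ and $\ell4^h\le N/2$. If $\ell=0$, then $n^{p/6}=O(1)$, and the claim holds because every query takes at least one step. Assume that $\ell\ge1$, so that $\ell=\Omega(n^{p/6})$. Let $I=\{1,\dots,\ell\}$.

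A *reset* consists of $h$ copies of the query $(x,x-1)$ for each $x\in I$. By (R1), such a query can only rewire $x$ to $x-1$. After a reset, with probability at least $1-\ell(1-p)^h$, we have
$$\sigma(x)\le x\quad\text{for all }x\in I. \tag{6}$$

A *right sweep* consists of the queries $(1,t_j)$, where $t_j=\ell4^j$, for $j=h,h-1,\dots,1$ in this order. A *left sweep* is its image under the reflection $x\mapsto\ell+1-x$.

Suppose that (6) holds when a right sweep starts. We claim that every node of $I$ forwards every query of the sweep. Consider a query with target $t$, and a node $x\in I$. A contact $\sigma(x)\le x$ is no closer to $t$ than $x$ is. A contact acquired earlier in the sweep, from a target $t_j\ge4t$, is at least $t_j/2\ge2t$ by (R1). It is then at distance at least $t$ from $t$, and so farther than $x$. In both cases $x$ forwards to $x+1$, which proves the claim.

The sweep therefore takes at least $h\ell$ steps, and each node of $I$ flips $h$ coins. With probability at least $1-\ell(1-p)^h$, all these nodes are rewired. Then $\sigma(x)\ge t_1/2\ge x$ for all $x\in I$. This is the reflection of (6), so the same argument applies to a left sweep that follows.

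One period consists of a reset followed by $\ell$ sweeps, alternately right and left. It has $2\ell h$ queries. Whatever the configuration at its start, all its sweeps begin in the required state with probability at least
$$1-\ell^2(1-p)^h\ge3/4 .$$
Its expected cost is thus at least $\frac34\ell^2h$, which is $3\ell/8$ steps per query. ∎

## D Proof of Corollary 1

Integrating the tail bound (5) over $u$ gives
$$\mathbb E[T]\le\theta m+(n+1)/p$$
for every initial configuration. Since $1/p\le\theta/(3\ln n)$, statement 1 follows.

For statement 2, draw the initial configuration from a stationary distribution, independently of the queries and the coins. All rounds then have the same expected cost. Divide the last inequality by $m$, and let $m\to\infty$. In the setting of Theorem 1, apply part (b) instead, conditionally on the queries and the initial configuration. It gives $\mathbb E[T]\le16\gamma\Lambda^2m+n/p$.

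For statement 3, choose for each $x$ a target $t_x$ with $Q(x,t_x)>0$, and a node $v_x$ with $R_{x,t_x}(v_x)>0$. With positive probability, the next $n$ queries are the pairs $(x,t_x)$, and in each of them only the source is rewired, to $v_x$. So the configuration $x\mapsto v_x$ can be reached from every configuration in exactly $n$ rounds. A finite Markov chain with this property has a unique stationary distribution and converges to it. ∎

## E Proof of Corollary 3

By the Cauchy–Schwarz inequality,
$$\Big(\sum_i\sqrt{m_i}\Big)^2\le\Big(\sum_{i\ge0}(i+1)^{-1-\eta}\Big)\Big(\sum_i(i+1)^{1+\eta}m_i\Big).$$
The first factor is at most $1+1/\eta$. A query at distance $d$ contributes
$$\sum_{0\le i\le\log_2d}(i+1)^{1+\eta}\le(1+\log_2d)^{2+\eta}$$
to the second factor. The result now follows from Theorem 1(b). ∎
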